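\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\SYT}{SYT}

\title[The Hermite expansion of Wronskian Hermite polynomials]{A direct proof of the Hermite expansion\\ of Wronskian Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grosu and Grosu used characters of the symmetric group to show that the coefficients of a Wronskian Hermite polynomial in the Hermite basis are Kostka numbers, up to explicit factors. We prove their theorem from the definitions in less than a page, by computing the Wronskian of the generating functions and reading off one coefficient. The proof uses no characters, Schur functions or change of basis. The same computation gives a tableau formula for the polynomials generated by $\exp(xu-u^q/q)$.
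\end{abstract}

\maketitle

\section{The theorem and its history}

The probabilists' Hermite polynomials are defined by
\[
G(u):=\exp\Bigl(xu-\frac{u^2}{2}\Bigr)=\sum_{m\ge0}\He_m(x)\frac{u^m}{m!}.
\]
Write
\[
\Wr[f_1,\dots,f_r]=\det\bigl[\partial_x^{\,i-1}f_j\bigr]_{i,j=1}^r,
\qquad
\Delta(t_1,\dots,t_r)=\det\bigl[t_j^{\,i-1}\bigr]_{i,j=1}^r=\prod_{i<j}(t_j-t_i).
\]
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ be a partition of $n$, with zero parts allowed. Its \emph{degree vector} is
\[
d=d(\lambda)=(d_1,\dots,d_r)=(\lambda_r,\ \lambda_{r-1}+1,\ \dots,\ \lambda_1+r-1).
\]
For fixed $r$, the degree vectors are exactly the strictly increasing $r$-tuples of nonnegative integers. As in \cite[Definition 1.1 and (2.1)]{GG}, put
\[
\He_\lambda=\frac{\Wr[\He_{d_1},\dots,\He_{d_r}]}{\Delta(d)},
\qquad
H(\lambda)=\frac{d_1!\cdots d_r!}{\Delta(d)}.
\]

Let $\lambda'$ be the conjugate partition, and let $\mu=(\mu_1,\dots,\mu_s)$ be a sequence of positive integers with sum $n$. The Kostka number $K_{\lambda'\mu}$ counts the semistandard tableaux of shape $\lambda'$ and type $\mu$. After transposing, it counts the fillings of the diagram of $\lambda$ in which each $a\in\{1,\dots,s\}$ occurs $\mu_a$ times, rows increase strictly, and columns increase weakly. We call these \emph{row-strict tableaux} of shape $\lambda$ and type $\mu$.

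\begin{theorem}[{Grosu and Grosu \cite[Theorem 1.3]{GG}}]\label{thm:main}
For every partition $\lambda$ of $n$,
\[
\He_\lambda(x)=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{H(\lambda)}{k!\,(n-2k)!}\,
K_{\lambda',(2^k1^{n-2k})}\,\He_{n-2k}(x).
\]
\end{theorem}

\subsection*{Previous work}
Bonneux and Stevens \cite{BS} found a recurrence for $\He_\lambda$. Bonneux, Hamaker, Stembridge and Stevens \cite{BHSS} identified $\He_\lambda/H(\lambda)$ as a specialization of a Schur function. Bonneux, Dunning and Stevens \cite[Theorem 2]{BDS} expressed the coefficients of $\He_\lambda$ in the monomial basis through the irreducible character $\chi^\lambda$ of the symmetric group. Kasman and Milson \cite{KM} expanded exceptional Hermite polynomials in Hermite polynomials, with coefficients computed from wave functions of the adelic Grassmannian.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one \cite[Section 3]{GG}. It has four stages.
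\begin{enumerate}
\item Quote the character formula of \cite{BDS}.
\item Expand each power of $x$ in Hermite polynomials and rearrange the double sum. This leaves the alternating sums $\sum_j(-1)^j\binom kj\chi^\lambda(2^j1^{n-2j})$.
\item Turn each of these sums into a coefficient of a polynomial, using the Frobenius character formula and the binomial theorem.
\item Evaluate that coefficient, using Pieri's rule and the expression of a Schur polynomial as a quotient of alternants.
\end{enumerate}

\subsection*{What is new}
We replace stages (1)--(3), including the theorems they quote, by the one-line identity \eqref{eq:key} below. It produces the Hermite basis directly, so the monomial expansion and the character sums never arise. We replace stage (4) by a short induction. The whole proof is Section~\ref{sec:proof}, and it quotes no result beyond basic properties of determinants and of the exponential series.

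The separate ingredients are classical. Multiplying copies of $G$ is the standard way to linearize products of Hermite polynomials \cite[Chapter 6]{AAR}. Extracting a coefficient after multiplying by $\Delta$ goes back to Jacobi and Frobenius. The Lemma below is a form of Pieri's rule, and its proof is the usual argument with alternating polynomials (compare \cite[I.3 and I.5]{Mac}). The identity $\sum t_i^2=e_1^2-2e_2$ and the coefficient in \eqref{eq:coef} also occur in \cite{GG}, at stage (3). Our contribution is to reach that coefficient straight from the definition of $\He_\lambda$.

Section~\ref{sec:q}, which is not needed for Theorem~\ref{thm:main}, applies the method to the larger family of polynomials considered in \cite[Section 6]{GG}.

\section{The proof}\label{sec:proof}

We work with formal power series in $t_1,\dots,t_r$ over $\mathbb Q[x]$. Let $\Delta=\Delta(t_1,\dots,t_r)$ and $e_j=\sum_{i_1<\dots<i_j}t_{i_1}\cdots t_{i_j}$. Write $[t^d]F$ for the coefficient of $t_1^{d_1}\cdots t_r^{d_r}$ in $F$.

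Since $\partial_xG(u)=uG(u)$ and $t_1^2+\dots+t_r^2=e_1^2-2e_2$, we have
\begin{equation}\label{eq:key}
\Wr[G(t_1),\dots,G(t_r)]=\Delta\cdot G(t_1)\cdots G(t_r)=\Delta\cdot\exp(e_2)\,G(e_1).
\end{equation}
Take the coefficient of $t^d$. The $j$th column of the Wronskian involves no $t_i$ other than $t_j$. So by multilinearity the left side gives
\[
\frac{\Wr[\He_{d_1},\dots,\He_{d_r}]}{d_1!\cdots d_r!}=\frac{\He_\lambda}{H(\lambda)}.
\]
The right side of \eqref{eq:key} is $\sum_{k,m\ge0}\Delta\,e_2^k\,e_1^m\He_m/(k!\,m!)$. Since $\deg t^d=n+\deg\Delta$, only the terms with $2k+m=n$ contribute. Hence
\begin{equation}\label{eq:coef}
\frac{\He_\lambda}{H(\lambda)}=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{\He_{n-2k}}{k!\,(n-2k)!}\;[t^d]\bigl(\Delta\,e_2^k\,e_1^{n-2k}\bigr).
\end{equation}
Theorem~\ref{thm:main} now follows from the case $\mu=(2^k1^{n-2k})$ of the following lemma.

\begin{lemma}
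If $\mu_1,\dots,\mu_s$ are positive integers with sum $|\lambda|$, then
$[t^{d(\lambda)}]\bigl(\Delta\,e_{\mu_1}\cdots e_{\mu_s}\bigr)=K_{\lambda'\mu}$.
\end{lemma}

\begin{proof}
Fix $r$ and use induction on $s$. If $s=0$, then $d=(0,1,\dots,r-1)$ and both sides equal $1$. If $s\ge1$, put $F=\Delta\,e_{\mu_1}\cdots e_{\mu_{s-1}}$. Then
\[
[t^d]\bigl(Fe_{\mu_s}\bigr)=\sum_\varepsilon\,[t^{d-\varepsilon}]F,
\]
where $\varepsilon$ runs over the vectors in $\{0,1\}^r$ with exactly $\mu_s$ ones. Each vector $d-\varepsilon$ is weakly increasing. If it has a negative entry, its term is zero because $F$ is a polynomial. If it has two equal entries, its term is zero because $F$ changes sign when two variables are swapped. The remaining vectors $d-\varepsilon$ are exactly the degree vectors of the partitions $\nu$ obtained from $\lambda$ by deleting $\mu_s$ boxes, at most one from each row. By induction, the sum equals $\sum_\nu K_{\nu',(\mu_1,\dots,\mu_{s-1})}$. This counts the row-strict tableaux of shape $\lambda$ and type $\mu$, sorted by the shape $\nu$ that remains when the entries $s$ are deleted.
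\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
For $\lambda=(2,1)$ we have $d=(1,3)$, $H(\lambda)=3$ and $\Delta=t_2-t_1$. The coefficients of $t_1t_2^3$ in $\Delta e_1^3$ and $\Delta e_2e_1$ are $2$ and $1$. So $\He_{(2,1)}=\He_3+3\He_1=x^3$, in agreement with $\frac12\Wr[x,x^3-3x]=x^3$.
\end{example}

\begin{remark}
In \cite{GG}, $H(\lambda)$ is also written as $n!/F_\lambda$, where $F_\lambda=\chi^\lambda(1)$ is the number of standard tableaux of shape $\lambda$. This form of the hook formula was not used above, and it follows from the term $k=0$. Indeed, $K_{\lambda',(1^n)}$ counts the standard tableaux of shape $\lambda$, while the coefficient of $x^n$ in $\He_\lambda$ is
$\det[d_j(d_j-1)\cdots(d_j-i+2)]_{i,j=1}^r/\Delta(d)=1$.
\end{remark}

\section{The polynomials generated by $\exp(xu-u^q/q)$}\label{sec:q}

Fix an integer $q\ge2$, and define
\[
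G_q(u):=\exp\Bigl(xu-\frac{u^q}{q}\Bigr)=\sum_{m\ge0}Q_m(x)\frac{u^m}{m!},
\qquad
Q_\lambda=\frac{\Wr[Q_{d_1},\dots,Q_{d_r}]}{\Delta(d)}.
\]
Grosu and Grosu used the Murnaghan--Nakayama rule to show that $Q_\lambda$ has nonnegative coefficients in the basis $(Q_m)$ \cite[Lemma 6.3]{GG}. They did not obtain an analogue of the Kostka formula for $q\ge3$. We give one here.

Let $\SYT(\lambda)$ be the set of standard tableaux of shape $\lambda$. For $T\in\SYT(\lambda)$, let $\Des T$ be the set of $i$ such that $i+1$ lies in a strictly lower row than $i$. For a set $D$ of integers and $j\ge1$, put
\[
m_j(D)=\sum_{\substack{1\le i\le q-1\\ (j-1)q+i\,\in\, D}} i .
\]
Thus $m_j(\Des T)$ is the major index of the $j$th block of $q$ consecutive entries of $T$.

\begin{theorem}\label{thm:q}
For every partition $\lambda$ of $n$,
\[
Q_\lambda=\sum_{k=0}^{\lfloor n/q\rfloor}\frac{H(\lambda)\,N_k}{k!\,(n-qk)!}\,Q_{n-qk},
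\qquad
N_k=\sum_{T\in\SYT(\lambda)}\ \prod_{j=1}^k\frac{1-\cos\bigl(2\pi m_j(\Des T)/q\bigr)}{q}\ \ge\ 0.
\]
If $q$ is prime, then $N_k$ is the number of $T\in\SYT(\lambda)$ such that $m_j(\Des T)\equiv1\pmod q$ for $j=1,\dots,k$.
\end{theorem}

The combinatorics in the proof is known, and only its application to $Q_\lambda$ is claimed as new. Identity \eqref{eq:des} is the classical expansion of ribbon Schur functions \cite[Section 7.23]{EC2}. For prime $q$, the polynomial $L$ below is the character of the degree $q$ part of the free Lie algebra. Its connection with the major index is due to Klyachko \cite{Kl} and Kra\'skiewicz and Weyman \cite{KW}; see \cite{JS} for blockwise major indices.

For a word $w=w_1\cdots w_\ell$ in the alphabet $[r]=\{1,\dots,r\}$, put
\[
t_w=t_{w_1}\cdots t_{w_\ell},\qquad \Des w=\{i:w_i>w_{i+1}\},\qquad \maj w=\sum_{i\in\Des w}i.
\]
We quote one result, MacMahon's formula \cite[Section 3.4]{And}. With $(z)_m=(1-z)(1-z^2)\cdots(1-z^m)$, it states that for nonnegative integers $\alpha_1,\dots,\alpha_r$ with sum $q$,
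\begin{equation}\label{eq:mac}
\sum_{w:\ t_w=t^\alpha}z^{\maj w}=\frac{(z)_q}{(z)_{\alpha_1}\cdots(z)_{\alpha_r}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Put $L=(e_1^q-t_1^q-\dots-t_r^q)/q$. Then $G_q(t_1)\cdots G_q(t_r)=\exp(L)\,G_q(e_1)$. The derivation of \eqref{eq:coef} therefore gives an expansion of the stated form, with
\begin{equation}\label{eq:N}
N_k=[t^d]\bigl(\Delta\,L^k e_1^{n-qk}\bigr).
\end{equation}
We evaluate this coefficient in three steps.

\emph{Step 1.} For every real-valued function $f$ on the subsets of $\{1,\dots,n-1\}$,
\begin{equation}\label{eq:des}
[t^d]\Bigl(\Delta\sum_{w\in[r]^n}f(\Des w)\,t_w\Bigr)=\sum_{T\in\SYT(\lambda)}f(\Des T).
\end{equation}
By linearity and inclusion--exclusion, it suffices to treat the case where $f(D)$ is the indicator of $D\supseteq S$, for a fixed set $S$. Cut $1,\dots,n$ between $i$ and $i+1$ for each $i\notin S$. This gives consecutive intervals $I_1,\dots,I_s$, of sizes $\mu_1,\dots,\mu_s$. The words with $\Des w\supseteq S$ are those that decrease strictly on each interval, so their monomials sum to $e_{\mu_1}\cdots e_{\mu_s}$. By the Lemma, the left side of \eqref{eq:des} is $K_{\lambda'\mu}$.

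The right side is also $K_{\lambda'\mu}$. If $\Des T\supseteq S$, the elements of each $I_a$ lie in distinct rows of $T$, so replacing them by $a$ gives a row-strict tableau of type $\mu$. The inverse map numbers the boxes containing $a$ by the elements of $I_a$, increasing from top to bottom.

\emph{Step 2.} Let $c(m)=(1-\cos(2\pi m/q))/q$. If $q$ is prime, we may instead let $c(m)$ be the indicator of $m\equiv1\pmod q$. For either choice,
\begin{equation}\label{eq:L}
L=\sum_{w\in[r]^q}c(\maj w)\,t_w.
\end{equation}
To see this, compare the coefficients of a monomial $t^\alpha$ of degree $q$. If $t^\alpha=t_i^q$, both are zero, since $c(0)=0$. Otherwise every $\alpha_i$ is less than $q$, and the coefficient in $L$ is $M/q$, where $M$ is the number of words with $t_w=t^\alpha$. At $z=\zeta:=\exp(2\pi\mathrm i/q)$, the numerator in \eqref{eq:mac} vanishes and the denominator does not. So $\sum\zeta^{\maj w}=0$, where the sum is over these $M$ words. Taking real parts proves \eqref{eq:L} for the first choice of $c$. If $q$ is prime, the minimal polynomial of $\zeta$ over $\mathbb Q$ is $1+z+\dots+z^{q-1}$. The vanishing of the sum then forces $\maj w$ to take each residue modulo $q$ exactly $M/q$ times. This proves \eqref{eq:L} for the second choice.

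\emph{Step 3.} Concatenating $k$ words of length $q$ and one word of length $n-qk$, we obtain from \eqref{eq:L}
\[
L^ke_1^{n-qk}=\sum_{w\in[r]^n}t_w\prod_{j=1}^k c\bigl(m_j(\Des w)\bigr).
\]
By \eqref{eq:N} and \eqref{eq:des}, $N_k=\sum_{T\in\SYT(\lambda)}\prod_{j=1}^kc(m_j(\Des T))$. The two choices of $c$ give the two assertions.
\end{proof}

\begin{example}
Let $q=3$ and $\lambda=(3,2,1)$, so that $H(\lambda)=45$ and $N_0=16$. The condition on the first block puts $1$ and $3$ in the first row and $2$ in the second. The entries $4,5,6$ can fill the three corners in any order, so $N_1=6$. The condition on the second block puts $5$ in the lowest corner, so $N_2=2$. Hence
\[
Q_{(3,2,1)}=Q_6+45\,Q_3+45\,Q_0=x^6+5x^3-5.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{And} G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{AAR} G.~E. Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.

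\bibitem{BDS} N.~Bonneux, C.~Dunning and M.~Stevens, Coefficients of Wronskian Hermite polynomials, \emph{Stud. Appl. Math.} 144 (2020), 245--288; arXiv:1909.03874.

\bibitem{BHSS} N.~Bonneux, Z.~Hamaker, J.~Stembridge and M.~Stevens, Wronskian Appell polynomials and symmetric functions, \emph{Adv. in Appl. Math.} 111 (2019), 101932; arXiv:1812.01864.

\bibitem{BS} N.~Bonneux and M.~Stevens, Recurrence relations for Wronskian Hermite polynomials, \emph{SIGMA} 14 (2018), 048; arXiv:1801.07980.

\bibitem{GG} Codru\c{t} Grosu and Corina Grosu, The expansion of Wronskian Hermite polynomials in the Hermite basis, \emph{SIGMA} 17 (2021), 003; arXiv:2006.15534.

\bibitem{JS} A.~J\"ollenbeck and M.~Schocker, Cyclic characters of symmetric groups, \emph{J. Algebraic Combin.} 12 (2000), 155--161.

\bibitem{KM} A.~Kasman and R.~Milson, The adelic Grassmannian and exceptional Hermite polynomials, \emph{Math. Phys. Anal. Geom.} 23 (2020), 40; arXiv:2006.10025.

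\bibitem{Kl} A.~A. Klyachko, Lie elements in the tensor algebra, \emph{Sibirsk. Mat. Zh.} 15 (1974), 1296--1304.

\bibitem{KW} W.~Kra\'skiewicz and J.~Weyman, Algebra of coinvariants and the action of a Coxeter element, \emph{Bayreuth. Math. Schr.} 63 (2001), 265--284.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{EC2} R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
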